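# Solitons and their bound states in all bandgaps of Bragg supergratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider gap solitons (GSs) in a fiber Bragg grating whose reflectivity and refractive index are modulated harmonically, with no restriction on the modulation amplitudes. We prove that modulation of the reflectivity alone opens every bandgap, and that every frequency in every gap supports a fundamental GS. For symmetric gratings we obtain fundamental GSs about both symmetry centers, and for pure reflectivity modulation we determine their parity in all gaps. The main result concerns bound states. For every modulation period and almost every choice of the amplitudes and phase shift, bound states of any number of GSs, including asymmetric ones, exist in all gaps, at all frequencies outside a discrete subset of each gap. No nondegeneracy hypothesis is imposed.

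## 1. Introduction

A fiber Bragg grating (BG) couples counter-propagating light waves and thereby opens a gap in their spectrum. In the presence of the Kerr nonlinearity, this gap is populated by gap solitons (GSs), which are known in closed form [1,2] and have been observed in experiments [3]. A periodic modulation of the BG, called a supergrating, produces further gaps [4].

The harmonic supergrating was investigated by Yagasaki et al. [5] and, in more detail, by Malomed, Wagenknecht and Yagasaki [6]. They concluded that each new gap is filled with symmetric fundamental GSs and also contains asymmetric GSs and bound states. Their analysis concerns weak modulation. It treats the central gap by the Melnikov method and the first three pairs of new gaps by averaging, while existence and a parity rule in the higher gaps are stated without a general proof. In the new gaps the splitting of the separatrices is only bounded from above, by an exponentially small quantity, so the evidence for bound states there is numerical.

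Variational methods for periodic Hamiltonian systems provide homoclinic solutions without smallness assumptions [7–9], so the mere existence of some GS in a gap is not new. Their multibump counterparts require a nondegeneracy or isolation hypothesis [10–12]. Such a hypothesis cannot simply be dropped, since the uniform BG has no bound states. It has been achieved in related equations by adding suitably chosen perturbations to the coefficients [13], most recently for Schrödinger equations in a spectral gap, at the price of enlarging the period [14]. These results give no information about a prescribed model with finitely many parameters. Other approaches to GSs in periodic media work near band edges or in narrow gaps [15,16], or use computer assistance at individual parameter values [17].

Our objective is to establish the picture proposed in [5,6] in all gaps and for modulation of any strength, within the harmonic model itself.

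In Section 2 we introduce the model and derive an explicit condition under which all gaps are open (Theorem 1). The argument is adapted from the theory of the Josephson junction [18]. In Section 3 we observe that the phase of a GS is governed by a nonnegative Lagrangian of the Freidlin–Wentzell type [19]. Fundamental GSs are then obtained as minimal heteroclinic orbits, as in Aubry–Mather theory [20], and symmetric ones by shooting (Theorem 2).

In Section 4 we show that bound states exist unless the stable and unstable manifolds coincide, and that coincidence is an analytic condition on the parameters. It therefore suffices to exclude it at a single point of each connected gap region. We do so in Section 5, in regimes of strong modulation. This gives the main result, Theorem 3: *for every period and almost every modulation, each gap contains bound states of arbitrarily many GSs at all but a discrete set of frequencies.* Analyticity carries this conclusion to weak modulation, so the exponentially small splitting never has to be computed. We also treat separately the case of pure reflectivity modulation and prove the parity rule of [5,6].

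## 2. Preliminaries

### 2.1. The stationary equations

The amplitudes of the two waves obey [5,6]

$$
\begin{aligned}
iu_t+iu_x+m(x)v+q(x)u+\left(|v|^2+\tfrac12|u|^2\right)u&=0,\\
iv_t-iv_x+m(x)u+q(x)v+\left(|u|^2+\tfrac12|v|^2\right)v&=0,
\end{aligned}\tag{2.1}
$$

where $m=1-\varepsilon\cos kx$ and $q=\mu\cos(kx+\delta)$, with $k,\varepsilon>0$ and $\mu\ge0$. We put $T=2\pi/k$ and $\zeta=\mu e^{i\delta}/\varepsilon$.

For a stationary solution $(u,v)=e^{-i\omega t}(U(x),V(x))$, the difference $|U|^2-|V|^2$ is constant. It vanishes if the solution is localized, and then $\arg(UV)$ is constant too. After multiplication by a constant phase factor we thus have $V=-\bar U$, and

$$
U'=i\left[(w+p)U-m\bar U\right],\qquad w=\omega+q,\qquad p=\tfrac32|U|^2. \tag{2.2}
$$

A GS is a nonzero solution of (2.2) tending to zero as $x\to\pm\infty$. Writing $U=a+ib=|U|e^{i\theta}$, we obtain

$$
\theta'=f+p,\qquad p'=-f_\theta\,p,\qquad f(x,\theta)=w-m\cos2\theta. \tag{2.3}
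$$

These are the Euler–Lagrange equations of the Lagrangian $\frac12(\theta'-f)^2$. Accordingly, we define the action of a solution by

$$
\mathcal A(U)=\frac12\int_{\mathbb R}p^2\,dx=\frac98\int_{\mathbb R}|U|^4\,dx .
$$

Since $|p'|\le2\|m\|_\infty p$, all solutions are global, and

$$
p(x)^2\le e^{4\|m\|_\infty}\int_x^{x+1}p^2 . \tag{2.4}
$$

In particular, a nonzero solution of finite action is a GS. For a family of solutions depending on a parameter $\sigma$, Eqs. (2.3) also give

$$
\partial_\sigma\left(\tfrac12p^2\right)=(p\,\theta_\sigma)'. \tag{2.5}
$$

Throughout, a subset of an open interval is called *discrete* if it has no accumulation point in that interval.

### 2.2. Linear analysis

The phase of a solution of the linearized equation satisfies $\theta'=f$. The period map $\Pi$ of this equation commutes with translation by $\pi$ and increases strictly with $\omega$. Moreover,

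$$
|\Pi(\theta)-\theta-\omega T|\le T(\|m\|_\infty+\|q\|_\infty).
$$

Hence, for $n\in\mathbb Z$,

$$
G_n=\{\omega:\ \Pi(\theta)-\theta-n\pi\text{ takes both signs}\}
$$

is a bounded open interval or is empty.

The intervals $G_n$ are the gaps. Their union is the set of frequencies with a hyperbolic monodromy matrix, and in $G_n$ the multipliers are $(-1)^n\lambda^{\pm1}$ with $\lambda>1$. If $G_n$ is empty, there is a frequency at which $\Pi(\theta)\equiv\theta+n\pi$. The monodromy matrix is then $(-1)^nI$, and we say that the gap is closed at this frequency. For the uniform BG, $G_0=(-1,1)$, and the other gaps are closed at $\omega_n=\operatorname{sgn}(n)\sqrt{1+n^2k^2/4}$.

Let us find when a gap can be closed. The linearized system for $Z=(U,\bar U)^{\mathsf T}$ is

$$
Z'=A(w,m)Z,\qquad A(w,m)=\begin{pmatrix}iw&-im\\ im&-iw\end{pmatrix}.
$$

With $z=e^{ikx}$ it becomes

$$
ik\frac{dZ}{dz}=\left(A_++\frac{A_0}{z}+\frac{A_-}{z^2}\right)Z,
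$$

where $A_0=A(\omega,1)$, $A_+=\frac\varepsilon2A(\zeta,-1)$ and $A_-=\frac\varepsilon2A(\bar\zeta,-1)$. For $\zeta\ne\pm1$, the matrix $A_+$ has distinct eigenvalues $\pm\chi$, with $4\chi^2=\varepsilon^2(1-\zeta^2)$. In its eigenbasis the diagonal entries of $A_0/(ik)$ are $\pm\rho$, where

$$
ik\rho=\frac{\operatorname{tr}(A_0A_+)}{2\chi}=-\frac{\varepsilon(1+\omega\zeta)}{2\chi}.
$$

By the classical theory of irregular singular points (see [18] and the references there), the monodromy matrix is conjugate to $\operatorname{diag}(e^{2\pi i\rho},e^{-2\pi i\rho})S_1S_2$. Here the Stokes matrices $S_1,S_2$ are unipotent, one upper and one lower triangular. If this product is $\pm I$, then $S_1S_2$ is diagonal, which forces $S_1=S_2=I$ and $2\rho\in\mathbb Z$. Thus a closed gap requires

$$
(1+\omega\zeta)^2=\nu^2(\zeta^2-1)\quad\text{for some }\nu\in\{0,\tfrac k2,k,\tfrac{3k}2,\dots\}. \tag{2.6}
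$$

For $\zeta=0$ this is impossible. For nonreal $\zeta$, it says that $1/\zeta$ is a nonreal root of the real polynomial $(1+\nu^2)t^2+2\omega t+\omega^2-\nu^2$. Therefore

$$
\omega=-\frac{(1+\nu^2)\cos\delta}{|\zeta|},\qquad \omega^2=\nu^2+\frac{1+\nu^2}{|\zeta|^2}.
$$

Eliminating $\omega$ gives the following result, in which the condition for $\nu=0$ ensures that $\zeta$ is nonreal.

**Theorem 1.** *If $\mu=0$, all gaps $G_n$ are open for all $k,\varepsilon>0$. If $\mu>0$, all gaps are open provided that*

$$
(1+\nu^2)^2\cos^2\delta\ne1+\nu^2+\nu^2\mu^2/\varepsilon^2\quad\text{for }\nu=0,\tfrac k2,k,\tfrac{3k}2,\dots \tag{2.7}
$$

### 2.3. The gap regions

Let $\mathcal D_n$ be the open set of parameters $\Lambda=(k,\varepsilon,\zeta,\omega)$ with $\omega\in G_n$. Since $G_n$ is an interval, Theorem 1 shows that the slice $\zeta=0$ of $\mathcal D_n$ is connected. It remains so if $k$ or $\varepsilon$ is also fixed.

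We claim that, for every $k$, the slice $\mathcal D_n(k)$ in which only $k$ is fixed is connected as well. It suffices to join any $(\varepsilon,\zeta)$ with $G_n\neq\emptyset$ to the ray $\zeta=0$ without closing the gap.

Let $X$ consist of $\pm1$ and, if $n\ne0$, of all solutions $\zeta$ of (2.6) with $\omega=\omega_n$. This set is countable and does not contain $0$. Condition (2.7) fails only on a null set of $\zeta$, so after a small displacement we may assume that it holds and that $\zeta\notin X$. By Theorem 1, we can then decrease $\varepsilon$ as far as we wish with $\zeta$ fixed.

Now take a path from $\zeta$ to $0$ in $\mathbb C\setminus X$. For small $\varepsilon$ the gap is open along this path. Otherwise there would be closed gaps at points $(\varepsilon^{(j)},\zeta^{(j)},\omega^{(j)})\to(0,\zeta_*,\omega_*)$, with $\zeta_*$ on the path. The limit is a closed gap of the uniform BG, so $n\ne0$ and $\omega_*=\omega_n$. Since $\zeta_*\neq\pm1$, the corresponding numbers $\nu$ in (2.6) are bounded, hence constant along a subsequence. Then $\zeta_*\in X$, a contradiction. This proves the claim.

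## 3. Existence of fundamental gap solitons

### 3.1. Invariant manifolds

Fix $\omega\in G_n$ and write $\lambda=e^{\kappa T}$. The linearization of (2.2) has Floquet solutions $e^{\kappa x}e_u(x)$ and $e^{-\kappa x}e_s(x)$, with $e_{u,s}(x+T)=(-1)^ne_{u,s}(x)$. We normalize their Wronskian by $\operatorname{Im}(\bar e_ue_s)=1$. Their phases can be chosen so that

$$
\theta_u<\theta_s<\theta_u+\pi,\qquad \theta_{u,s}(x+T)=\theta_{u,s}(x)+n\pi .
$$

As solutions of $\theta'=f$, the phase $\theta_u$ is attracting and $\theta_s$ is repelling.

Introduce a new angle $\psi$ by $\theta=\arg(e_u\cos\psi+e_s\sin\psi)$, so that $\psi=0$ and $\psi=\pi/2$ correspond to $\theta_u$ and $\theta_s$. The function

$$
g(x,\psi)=\frac{\partial\theta}{\partial\psi}=|e_u\cos\psi+e_s\sin\psi|^{-2}
$$

is $T$-periodic in $x$ and is bounded above and below by positive constants. The linear flow reads $\psi'=-\kappa\sin2\psi$. Hence, for an arbitrary function $\theta(x)$,

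$$
\theta'-f=g\,(\psi'+\kappa\sin2\psi). \tag{3.1}
$$

Along a nonzero solution of (2.2) the left side is $p>0$. Thus *$\psi$ can cross multiples of $\pi/2$ only upward, and does so transversally.*

Let $\Psi$ be $(-1)^n$ times the Poincaré map of (2.2) on the section $x=0\bmod T$. It is an odd analytic diffeomorphism of the plane, with a saddle at the origin. Let $W^u$ and $W^s$ be the branches of its unstable and stable manifolds in the directions $e_u(0)$ and $e_s(0)$. The other two branches are $-W^u$ and $-W^s$. There are analytic injective immersions $\Phi_{u,s}$ of $(0,\infty)$ onto $W^{u,s}$, extending analytically to the origin and locally analytic in $\Lambda$, such that [21]

$$
\Psi\Phi_u(\sigma)=\Phi_u(\lambda\sigma),\qquad \Psi\Phi_s(\tau)=\Phi_s(\tau/\lambda).
$$

Denote by $U(x;\sigma)$ the solution with initial value $\Phi_u(\sigma)$, and normalize its angle by $\psi(-\infty;\sigma)=0$. Then $\psi$ is continuous in $\sigma$, and

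$$
\psi(x;\lambda\sigma)=\psi(x+T;\sigma). \tag{3.2}
$$

Every GS is of the form $\pm U(\cdot\,;\sigma)$ and has $\psi(+\infty)=\pi/2+j\pi$ with an integer $j\ge0$. We call it *fundamental* if $j=0$, that is, if $0<\psi<\pi/2$ everywhere. Equivalently, neither of its components in the Floquet basis has a zero.

### 3.2. Solitons of least action

Let $\Gamma$ be the set of $\psi\in H^1_{\rm loc}(\mathbb R)$ with $\psi(-\infty)=0$ and $\psi(+\infty)=\pi/2$. We put

$$
J(\psi)=\frac12\int_{\mathbb R}g^2(\psi'+\kappa\sin2\psi)^2dx,\qquad c=\inf_\Gamma J ,
$$

and show that the infimum is attained.

Truncating $\psi$ to $[0,\pi/2]$ does not increase $J$. In particular, by (3.1), every GS has $\mathcal A\ge c$. On $\Gamma$ we have

$$
\int(\psi'+\kappa\sin2\psi)^2=\int(\psi'^2+\kappa^2\sin^22\psi)+2\kappa . \tag{3.3}
$$

Take a minimizing sequence $\psi_j$ with values in $[0,\pi/2]$. Translate each term by a multiple of $T$ so that it first reaches $\pi/4$ in $[0,T]$. By (3.3), a subsequence converges locally uniformly, and weakly in $H^1_{\rm loc}$, to a function $\psi$ with $J(\psi)\le c$ and $\psi',\sin2\psi\in L^2$. This function has limits in $\{0,\pi/2\}$ at both ends. It satisfies $\psi(-\infty)=0$ and takes the value $\pi/4$ in $[0,T]$. Since it must increase somewhere in $(-\infty,T]$, this half-line contributes an amount $c_1>0$ to $J(\psi)$.

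Suppose that $\psi(+\infty)=0$. Given $h>0$, choose $R>T$ with $\psi(R)<h$. For large $j$, replace $\psi_j$ by zero on $(-\infty,R-1]$ and by a linear function on $[R-1,R]$. The new function lies in $\Gamma$, and the new piece costs at most $Ch^2$, with $C$ independent of $R$ and $j$. Lower semicontinuity gives $c\le c-c_1+Ch^2$, which is false for small $h$. Hence $\psi\in\Gamma$ and $J(\psi)=c$.

The corresponding $\theta$ and $p=\theta'-f$ solve (2.3). By the second equation, $p$ has a constant sign. By (3.1), it is positive where $\psi'>0$, and hence everywhere. Therefore

$$
U_0=\sqrt{2p/3}\,e^{i\theta}
$$

is a fundamental GS, and its action $c$ is the least among all GSs.

We also note that *$c$ is upper semicontinuous in $\Lambda$*. Indeed, after rescaling $x$ to fix the period, $J(\psi)$ is continuous in $\Lambda$ for each $\psi\in\Gamma$ with $\psi',\sin2\psi\in L^2$.

### 3.3. Symmetric solitons

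Let $\mu\sin\delta=0$, so that the coefficients are even about $x_0=0$ and about $x_0=T/2$. Equation (2.2) is then invariant under $U(x)\mapsto\bar U(2x_0-x)$. This transformation exchanges the two Floquet directions, so $\theta_s(x)=j\pi-\theta_u(2x_0-x)$ for some integer $j$. Consequently,

$$
\beta(x_0):=\tfrac12\left[\theta_u(x_0)+\theta_s(x_0)\right]\in\tfrac\pi2\mathbb Z,\qquad \beta(T/2)=\beta(0)+\tfrac{n\pi}{2}. \tag{3.4}
$$

Moreover, $\beta(x_0)$ is the only multiple of $\pi/2$ between $\theta_u(x_0)$ and $\theta_s(x_0)$.

Write $U_0=U(\cdot\,;\sigma_0)$. By (3.2), $\psi(x_0;\lambda^l\sigma_0)$ tends to $0$ as $l\to-\infty$ and to $\pi/2$ as $l\to+\infty$. Hence $\theta(x_0;\sigma)=\beta(x_0)$ for some $\sigma$. By uniqueness for the initial value problem, this solution satisfies

$$
U(2x_0-x)=e^{2i\beta(x_0)}\,\bar U(x),\qquad e^{2i\beta(x_0)}=\pm1. \tag{3.5}
$$

It therefore decays at both ends. Its phase lies between $\theta_u$ and $\theta_s$ for $x\le x_0$ by the crossing rule, and for $x\geq x_0$ by symmetry. We have proved the following.

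**Theorem 2.** *For all values of the parameters and every frequency in every gap, there is a fundamental GS $U_0$ minimizing $\int|U|^4dx$ among all GSs. If $\mu\sin\delta=0$, there is also a fundamental GS symmetric about $x=0$, and another one symmetric about $x=\pi/k$, in the sense of (3.5).*

The sign in (3.5) is determined for $\mu=0$ in Section 5.3.

## 4. Existence of bound states

We call a point $\Lambda\in\mathcal D_n$, or its frequency, *exceptional* if $W^u$ and $W^s$ share an arc, that is, if $\Phi_u=\Phi_s\circ h$ on some interval for an analytic local diffeomorphism $h$. Otherwise we call it *regular*.

### 4.1. Exceptional frequencies

At an exceptional point the two branches coincide entirely. This follows by analytic continuation, as in [22]. Take a maximal interval on which $h$ is defined, and suppose that it has an endpoint $\sigma_*\in(0,\infty)$. The monotone function $h$ has a limit there. If the limit is $0$ or $\infty$, then $\Phi_u(\sigma_*)$ is the limit of $\Phi_s$ at that end. It is then a fixed point of $\Psi$, contrary to the injectivity of $\Phi_u$. Otherwise two regular analytic arcs have accumulating intersections, and $h$ extends past $\sigma_*$. Thus $h$ is defined on $(0,\infty)$, and by the same argument it is onto.

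All the solutions $U(\cdot\,;\sigma)$ are now GSs. They and their $\sigma$-derivatives decay exponentially, locally uniformly in $\sigma$. Hence $\psi(+\infty;\sigma)$ is constant, and so is the action, by (2.5). Since $U_0$ belongs to the family, *all GSs are fundamental and have action $c$*.

Fix any $x_0$. By (2.5), the $\sigma$-derivative of $\frac12\int_{-\infty}^{x_0}p^2dx$ is $p\,\theta_\sigma$ evaluated at $x_0$. This partial action tends to $0$ and to $c$ along $\sigma=\lambda^l$ as $l\to-\infty$ and $l\to+\infty$, respectively. Therefore

$$
c=\oint p\,d\theta=3\oint\tfrac12|U|^2d\theta ,
$$

where the integral is taken over the Jordan curve formed by the points $U(x_0;\sigma)$ and the origin. The last integral is the enclosed area. The curve lies in a sector of opening less than $\pi$, so at an exceptional point

$$
c\le\pi\max_\sigma p(x_0;\sigma)\qquad\text{for every }x_0. \tag{4.1}
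$$

### 4.2. Regular frequencies

We first show that at a regular point the manifolds cross along $U_0$. Their tangent vectors, transported by the flow, are nonzero solutions $(\theta_1,p_1)$ of the variational equations of (2.3). Since $\theta_1'=f_\theta\theta_1+p_1$, the zeros of $\theta_1$ are isolated. We can thus choose a section $x=x_0$ on which both manifolds are analytic graphs, $p=p_u(\theta)$ and $p=p_s(\theta)$, near $U_0(x_0)$.

For each nearby $\theta$, follow the unstable solution up to $x_0$ and the stable one afterwards. This defines an element of $\Gamma$, whose cost $B(\theta)$ satisfies $B'=p_u-p_s$ by (2.5). The function $B$ has a minimum at the phase of $U_0(x_0)$. Its derivative is analytic and, by regularity, not identically zero. Hence $p_u-p_s$ has an isolated zero there and *changes sign*.

Such a crossing is known to produce chaotic dynamics [23]. We give the construction in the form needed for localized solutions.

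Choose odd coordinates $(\xi,\eta)$ in a small square $[-r,r]^2$, in which the local unstable and stable manifolds are $\eta=0$ and $\xi=0$. We use Shilnikov's boundary value problem [24]. There is $\vartheta<1$ such that, for every $l\ge1$, any prescribed values of $\eta(z_0)$ and $\xi(z_l)$ in $[-r,r]$ determine a unique orbit segment $z_0,\dots,z_l$ of $\Psi$ in the square. The segment depends continuously on these data, and

$$
|\xi(z_j)|\le r\vartheta^{\,l-j},\qquad|\eta(z_j)|\le r\vartheta^{\,j}. \tag{4.2}
$$

Let $(\xi_*,0)$ and $\Psi^K(\xi_*,0)=(0,\eta_*)$ be points of the orbit of $U_0$ in the interior of the square, and write $\Psi^K=(F,H)$ near the first of them. Because of the crossing, for all small $h>0$ we have

$$
F(\xi_*-h,0)\,F(\xi_*+h,0)<0,\qquad |H(\xi,0)|<r\ \text{ for }|\xi-\xi_*|\le h.
$$

Take signs $s_1,\dots,s_N$, lengths $l_1,\dots,l_{N-1}\ge l_*$, and unknowns

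$$
(\xi_i,\eta_i)\in[\xi_*-h,\xi_*+h]\times[-r,r],\qquad i=1,\dots,N.
$$

The segment of length $l_i$ with data $s_i\eta_i$ and $s_{i+1}\xi_{i+1}$ runs from a point $s_i(\hat\xi_i,\eta_i)$ to a point $s_{i+1}(\xi_{i+1},\hat\eta_{i+1})$. Put $\hat\eta_1=\hat\xi_N=0$. The segments join into a homoclinic orbit if

$$
F(\xi_i,\hat\eta_i)-\hat\xi_i=0,\qquad\eta_i-H(\xi_i,\hat\eta_i)=0,\qquad i=1,\dots,N.
$$

By (4.2), all hatted quantities are at most $r\vartheta^{l_*}$ in modulus. For large $l_*$, independent of $N$, the first expression therefore has opposite signs on the faces $\xi_i=\xi_*\pm h$, and the second has opposite signs on the faces $\eta_i=\pm r$. The Poincaré–Miranda theorem gives a solution.

If $h$ is small and $l_*$ is large, each excursion follows a translate of $\pm U_0$ closely over as long an interval as we wish. In between, the orbit is small by (4.2). Absorbing the factors $(-1)^n$ into the signs, we obtain the following.

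**Proposition 1.** *Let $\omega$ be regular. For every $\Delta>0$ there is $j_*$ with the following property. For all $N\geq1$, all signs $s_i=\pm1$ and all integers $j_1,\dots,j_N$ with $j_{i+1}-j_i\ge j_*$, there is a GS $U$ satisfying*

$$
\sup_x\Big|U(x)-\sum_{i=1}^Ns_iU_0(x-j_iT)\Big|<\Delta . \tag{4.3}
$$

For $N=3$, small $\Delta$ and sufficiently unequal separations, $|U|$ has no center of symmetry. Thus asymmetric GSs exist at every regular frequency, even in symmetric gratings. At an exceptional frequency the conclusion of Proposition 1 fails, since all GSs have the same action.

### 4.3. Dependence on the parameters

Let $\mathcal E\subset\mathcal D_n$ be the set of exceptional points. We show that it is closed and is locally the common zero set of analytic functions. The issue is to prevent the separatrix loops from degenerating as the parameters vary, and here we use the minimality of the action.

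Let $\Lambda_0\in\mathcal D_n$ lie in the closure of $\mathcal E$. Take any sequences $\Lambda_j\to\Lambda_0$ in $\mathcal E$ and $\sigma_j\to1$. The solutions $U_j=U(\cdot\,;\sigma_j,\Lambda_j)$ converge locally uniformly to $\hat U=U(\cdot\,;1,\Lambda_0)$, and the angle of $\hat U$ lies in $[0,\pi/2]$. Section 4.1, Fatou's lemma and the semicontinuity of $c$ give

$$
\mathcal A(\hat U)\le\liminf c(\Lambda_j)\le\limsup c(\Lambda_j)\le c(\Lambda_0).
$$

Hence $\hat U$ is a fundamental GS. Its action is at least $c(\Lambda_0)$, so equality holds throughout. It follows that, for every $R$,

$$
\limsup_j\int_R^\infty|U_j|^4\le\int_R^\infty|\hat U|^4 .
$$

By (2.4), there is an integer $K$, independent of the sequences, such that for large $j$ the forward orbit of $\Psi^K\Phi_u(\sigma_j)$ stays in a fixed small neighborhood of the saddle. This point therefore lies on the local stable manifold.

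Write the local stable manifold as a graph over the stable direction. For $(\sigma,\Lambda)$ near $(1,\Lambda_0)$, let $d(\sigma,\Lambda)$ be the signed displacement of $\Psi^K\Phi_u(\sigma)$ from this graph. The function $d$ is analytic. Since the sequences were arbitrary, on a small enough product neighborhood $\Lambda\in\mathcal E$ implies $d(\cdot,\Lambda)\equiv0$. Conversely, $d(\cdot,\Lambda)\equiv0$ gives a common arc of $W^u$ and $W^s$. Thus, locally,

$$
\mathcal E=\{\Lambda:\ d(\sigma,\Lambda)=0\text{ for all }\sigma\text{ in a fixed interval}\}.
$$

The identity theorem for real analytic functions now yields the following.

**Proposition 2.** *Let $S$ be a connected, relatively open subset of the intersection of $\mathcal D_n$ with an affine subspace of positive dimension. If $S$ contains one regular point, then $\mathcal E\cap S$ is closed in $S$ and has measure zero. If $S$ is one-dimensional, this set is discrete.*

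## 5. Splitting of the stable and unstable manifolds

It remains to find regular points in each gap. We shall violate (4.1) in regimes where the grating consists of short *wells*, around the zeros of $m$, separated by high *barriers*.

### 5.1. Wells and barriers

The substitution $x=y/\ell$, $U=\ell^{1/2}\tilde U$ preserves the form of (2.2), with $m$ and $w$ divided by $\ell$. It also preserves the gap number and regularity. Sections 3 and 4.1 do not use the harmonic form of the coefficients, so they apply to the rescaled equation, for which we keep the same notation. Put

$$
I_\alpha=[\alpha-\tfrac\pi8,\alpha+\tfrac\pi8],\qquad I'_\alpha=(\alpha-\tfrac\pi{16},\alpha+\tfrac\pi{16}).
$$

By a barrier we mean an interval on which $|m|\ge3(|w|+1)$. There we set $\alpha=-\frac\pi4\operatorname{sgn}m$ and $\phi=\theta-\alpha$, so that $\theta'=f+p$ becomes

$$
\phi'=w-|m|\sin2\phi+p .
$$

Since $\sin(\pi/8)>1/3$, for any $p\ge0$ we have

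$$
\phi'\ge1\ \text{ on }\left[-\tfrac{7\pi}{16},-\tfrac\pi{16}\right],\qquad
\phi'\le p-1\le\tfrac14p^2\ \text{ on }\left[\tfrac\pi{16},\tfrac{7\pi}{16}\right]. \tag{5.1}
$$

Hence, if $\|p\|_{L^2}\le\frac12$, a phase entering a barrier in $I'_\alpha$ stays in the interior of $I_\alpha$ throughout the barrier.

The wells will be described by

$$
\theta'=E-M(y)\cos2\theta,\qquad M(y)=\tfrac12y^2,\ \ y\ \text{ or }\ -y. \tag{5.2}
$$

Let $\alpha_\pm=-\frac\pi4\operatorname{sgn}M(\pm1)$. In Appendix A we prove:

**(W)** *For each of these functions $M$ and each $j\in\mathbb Z$, there is $E$ such that, for all large $L$, the flow of (5.2) from $-L$ to $L$ maps $I_{\alpha_-}$ into $I'_{\alpha_+}+j\pi$.*

We call $j$ the index of the well. Given $n$, consider two limits.

**(a) One well per period.** Take $\mu=0$, $\varepsilon=1$, $k\to0$, $\ell=k^{2/3}$ and $\omega=\ell E$. The rescaled reflectivity $k^{-2/3}(1-\cos k^{1/3}y)$ tends to $y^2/2$ locally uniformly. We choose $E$ with index $n$.

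**(b) Two wells per period.** Fix any $k$, let $\varepsilon\to\infty$, and put $\ell=\sqrt{k\varepsilon}$. The reflectivity vanishes at $x_\pm=\pm k^{-1}\arccos(1/\varepsilon)$. After rescaling about these points, it tends to $\pm y$ locally uniformly. Choose $E_+$ with index $n$ for $M=y$, and $E_-$ with index $0$ for $M=-y$. Set

$$
\omega=\tfrac12\ell(E_++E_-),\qquad q=\tfrac12\ell(E_+-E_-)\sin kx,
$$

which corresponds to $\delta=\pm\pi/2$. The rescaled $w$ is bounded and tends to $E_\pm$ in the two wells.

For odd $n=2j-1$, we can also realize (b) with $\mu=0$. Take $E_+$ with index $j$ for $M=y$, and let $E_-=E_+$. The shift $\theta\mapsto\theta-\pi/2$ reverses the sign of $M$ and shows that the second well has index $j-1$.

In all cases the indices in one period add up to $n$.

### 5.2. Regularity in the two limits

We show that points sufficiently far along either limit belong to $\mathcal D_n$ and are regular.

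Fix a large $L$ and surround the center of each well by a window $[-L,L]$. Between consecutive zeros, $|m|$ first increases and then decreases. The complement of the windows therefore consists of barriers, once we are far enough along the limit. By Gronwall's inequality, the inclusion in (W) survives uniformly small changes of the coefficients on a window, and also a forcing that is small in $L^2$.

Let $y_0$ be the left end of a window, and let $\alpha$ belong to the barrier preceding it. Combining (W) and (5.1), we find $\gamma\in(0,\frac12]$, fixed along the limit, such that solutions of $\theta'=f+p$ with $p\geq0$ and $\|p\|_{L^2}\le\gamma$ satisfy

$$
\theta(y_0)\in I_\alpha\quad\Longrightarrow\quad\theta(y_0+T)\in\operatorname{int}I_\alpha+n\pi . \tag{5.3}
$$

Here $T$ is the rescaled period.

For $p=0$, (5.3) shows that $\omega\in G_n$. It also shows that, modulo $\pi$, the attracting phase $\theta_u(y_0)$ lies in the interior of $I_\alpha$, while the repelling phase $\theta_s(y_0)$ lies outside $I_\alpha$.

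The phase of $U_0$ is asymptotic to $\theta_u$ at $-\infty$ and to $\theta_s$ at $+\infty$. If $2c=\|p\|_{L^2}^2$ were at most $\gamma^2$, repeated use of (5.3) would make this impossible. Hence $c\ge\gamma^2/2$.

For an upper bound, take a trial phase that follows $\theta_u$, passes linearly to $\theta_s$ over a unit interval inside a window, and then follows $\theta_s$. Its cost is at most $\frac12(\pi+2\sup|f|)^2$, where the supremum is taken over the window. Thus

$$
\tfrac12\gamma^2\le c\le C \tag{5.4}
$$

with constants that are fixed along the limit.

Now let $y_*$ be a point where $|m|$ is largest. Along either limit, $w$ stays bounded, while the minimum of $|m|$ on $[y_*-2,y_*+2]$ tends to infinity. Appendix B shows that then

$$
p(y_*)\to0\quad\text{uniformly over all solutions with }\mathcal A\le C. \tag{5.5}
$$

If there were exceptional points arbitrarily far along the limit, all the solutions $U(\cdot\,;\sigma)$ at these points would have action $c\le C$. Then (4.1) and (5.5) would give $c\to0$, contradicting (5.4). The points are therefore eventually regular.

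### 5.3. Consequences for arbitrary modulation

By limit (b), the connected set $\mathcal D_n(k)$ contains a regular point for every $k$ and $n$. Proposition 2 and Fubini's theorem show that, for almost every $(\varepsilon,\zeta)$, each open gap contains a regular frequency. A second application of Proposition 2, with only $\omega$ varying, shows that its exceptional frequencies are discrete. Condition (2.7) also holds almost everywhere.

The case $\mu=0$ is a null set and needs its own argument. By limit (a), the connected slice $\{\mu=0,\ \varepsilon=1\}$ of $\mathcal D_n$ contains a regular point. Let $K_n$ be the set of $k$ for which the entire gap in this slice is exceptional. Suppose that $K_n$ accumulates at some $k_0>0$, and take a small rectangle in the slice around a point $(k_0,\omega_0)$. On each of its segments $\omega=\text{const}$ the exceptional points accumulate, so the whole rectangle is exceptional. This contradicts Proposition 2. Hence $K_n$ is discrete.

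For fixed $k\notin K_n$ and $\mu=0$, the slice with coordinates $(\varepsilon,\omega)$ contains a regular point. For odd $n$ it does so for every $k$, by (b). The same rectangle argument shows that the entire gap can be exceptional only for a discrete set of $\varepsilon$. We have reached the main result.

**Theorem 3.**

*(i) Fix any $k>0$. For Lebesgue-almost every $(\varepsilon,\mu,\delta)$, all gaps $G_n$, $n\in\mathbb Z$, are open, and the exceptional frequencies form a discrete subset of each of them.*

*(ii) Let $\mu=0$. For each $n$ there is a discrete set $K_n\subset(0,\infty)$, which can be taken empty for odd $n$, with the following property. For every $k\notin K_n$ and all $\varepsilon$ outside a discrete subset of $(0,\infty)$ depending on $k$ and $n$, the exceptional frequencies form a discrete subset of $G_n$.*

*At all other frequencies of these gaps the bound states (4.3) exist, with any number of solitons, any signs and any sufficiently large separations. They include asymmetric GSs.*

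In particular, for $\mu=0$ the conclusion holds in all gaps simultaneously after excluding countably many $k$ and, for each remaining $k$, countably many $\varepsilon$.

Limit (a) also settles the parity of the symmetric GSs. By (3.4), $\beta(T/2)\bmod\pi$ takes only two values. It is continuous, hence constant, on the connected slice $\mu=0$ of $\mathcal D_n$. In limit (a), the point $T/2$ lies in a barrier with $m>0$, so $\theta_u(T/2)\in I_{-\pi/4}$ modulo $\pi$. Since $\theta_u<\beta<\theta_u+\pi/2$, we obtain

$$
\beta(T/2)\equiv0,\qquad\beta(0)\equiv n\pi/2\pmod\pi .
$$

Substitution into (3.5) proves the rule stated in [5,6], with no exceptional parameters.

**Theorem 4.** *Let $\mu=0$, $k,\varepsilon>0$ and $\omega\in G_n$. A fundamental GS symmetric about $x=0$ has an even real part and an odd imaginary part if $n$ is even, and the opposite parities if $n$ is odd. A fundamental GS symmetric about $x=\pi/k$ has an even real part and an odd imaginary part about that point, for every $n$.*

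## 6. Conclusions

We have shown that fundamental GSs exist throughout every gap of the harmonic supergrating, at any modulation strength. When only the reflectivity is modulated, all gaps are open, and the parity of the symmetric fundamental GSs is fixed by the gap number. Bound states of arbitrarily many GSs exist outside a proper analytic subset of each gap region. The proofs rest on the minimizing property of the soliton phase. It supplies the crossing of the invariant manifolds, the compactness needed for continuation in the parameters, and the bound (4.1) that excludes their coincidence.

Several questions remain open. We have not shown that the exceptional set is empty. In particular, it is argued in [6], from the Melnikov function, that the manifolds coincide in the central gap for $\delta=\pi$ and a special value of $\varepsilon$. Such points form a set of codimension two, and Theorem 3 neither confirms nor excludes coincidence there. Nor have we proved that the symmetric fundamental GSs are unique or form a continuous branch across the gap. Their stability in (2.1), examined numerically in [5], is not addressed here.

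## Appendix A. Derivation of property (W)

Let $E$ range over a compact set, and choose $L_0$ so that $|y|\ge L_0$ consists of barriers for (5.2). There the derivative of the right side with respect to $\phi$ is $-2|M|\cos2\phi$. It is at most $-\sqrt2|M|$ for $|\phi|\le\pi/8$, and at least $\sqrt2|M|$ for $|\phi-\pi/2|\le\pi/8$.

By (5.1) with $p=0$, the interval $I_{\alpha_-}$ is forward invariant for $y\le-L_0$, and the flow contracts it exponentially. Its images under the flow from $-L$ to $y$ are therefore nested, and shrink to a point $\theta_-(y;E)$ as $L\to\infty$.

Similarly, $Q=[\alpha_++\frac\pi{16},\alpha_++\frac{15\pi}{16}]$ is backward invariant for $y\ge L_0$. By (5.1), the backward flow takes it into $|\phi-\pi/2|\le\pi/16$ within a bounded time, and then contracts it exponentially. Its images under the flow from $L$ to $y$ shrink to a point $\theta_+(y;E)$.

Both limits are locally uniform in $E$, and hence continuous. By the comparison principle, $\theta_-$ is nondecreasing and $\theta_+$ is nonincreasing in $E$. Since $|M|\le1$ on $[-1,0]$,

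$$
\theta_-(0;E)\ge\theta_-(-1;0)+E-1\quad(E>0),\qquad
\theta_-(0;E)\le\theta_-(-1;0)+E+1\quad(E<0).
$$

Thus $\theta_-(0;E)-\theta_+(0;E)$ takes every real value. Choose $E$ so that it equals $j\pi-\pi/2$.

For large $L$, the image of $I_{\alpha_-}$ at $y=0$ then lies strictly between the images of $Q+(j-1)\pi$ and $Q+j\pi$. The flow preserves order, so at $y=L$ it lies strictly between these two intervals, that is, in $I'_{\alpha_+}+j\pi$.

## Appendix B. Derivation of estimate (5.5)

Suppose that $|m|\ge m_0$ and $|w|\le w_0$ on $[y_*-2,y_*+2]$, and that $\int p^2\le2C$. We can choose $y_1\in[y_*-2,y_*-1]$ and $y_2\in[y_*+1,y_*+2]$ at which $p\le\sqrt{2C}$. At these two points the functions $a_\pm=a\pm b$ are bounded in modulus by a constant $R$ depending only on $C$. By (2.2),

$$
a_+'=-ma_++(w+p)a_-,\qquad a_-'=ma_--(w+p)a_+ .
$$

Assume $m>0$; otherwise the roles of $a_+$ and $a_-$ are exchanged. Let $S$ be the maximum of $|a_+|$ and $|a_-|$ on $[y_1,y_2]$. Integrate the first equation forward from $y_1$ and the second backward from $y_2$. The Cauchy–Schwarz inequality gives

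$$
|a_+(y)|\le Re^{-m_0(y-y_1)}+\varrho S,\qquad
|a_-(y)|\le Re^{-m_0(y_2-y)}+\varrho S,\qquad
\varrho=\frac{w_0}{m_0}+\sqrt{\frac C{m_0}} .
$$

For large $m_0$ we have $\varrho\le\frac12$, and hence $S\le2R$. It follows that $|a_\pm(y_*)|\le R(e^{-m_0}+2\varrho)$, which tends to zero as $m_0\to\infty$.

## References

[1] A. B. Aceves, S. Wabnitz, Phys. Lett. A 141 (1989) 37.

[2] D. N. Christodoulides, R. I. Joseph, Phys. Rev. Lett. 62 (1989) 1746.

[3] B. J. Eggleton et al., Phys. Rev. Lett. 76 (1996) 1627.

[4] N. G. R. Broderick, C. M. de Sterke, Phys. Rev. E 55 (1997) 3634.

[5] K. Yagasaki, I. M. Merhasin, B. A. Malomed, T. Wagenknecht, A. R. Champneys, Gap solitons in Bragg gratings with a harmonic superlattice, arXiv:nlin/0605016.

[6] B. A. Malomed, T. Wagenknecht, K. Yagasaki, Families of solitons in Bragg supergratings, arXiv:1202.6507.

[7] V. Coti Zelati, I. Ekeland, É. Séré, A variational approach to homoclinic orbits in Hamiltonian systems, Math. Ann. 288 (1990) 133.

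[8] Y. Ding, M. Willem, Homoclinic orbits of a Hamiltonian system, Z. Angew. Math. Phys. 50 (1999) 759.

[9] G. Arioli, A. Szulkin, Homoclinic solutions of Hamiltonian systems with symmetry, J. Differential Equations 158 (1999) 291.

[10] É. Séré, Looking for the Bernoulli shift, Ann. Inst. H. Poincaré Anal. Non Linéaire 10 (1993) 561.

[11] N. Ackermann, A nonlinear superposition principle and multibump solutions of periodic Schrödinger equations, J. Funct. Anal. 234 (2006) 277.

[12] P. Montecchiari, P. H. Rabinowitz, On global non-degeneracy conditions for chaotic behavior for a class of dynamical systems, Ann. Inst. H. Poincaré Anal. Non Linéaire 36 (2019) 627.

[13] F. Alessio, P. Caldiroli, P. Montecchiari, Genericity of the multibump dynamics for almost periodic Duffing-like systems, Proc. Roy. Soc. Edinburgh A 129 (1999) 885.

[14] B. Bieganowski, Monotonicity and breakdown of the ground state level for periodic Schrödinger equations with competing nonlinearities, arXiv:2612.46571.

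[15] D. E. Pelinovsky, A. A. Sukhorukov, Yu. S. Kivshar, Bifurcations and stability of gap solitons in periodic potentials, Phys. Rev. E 70 (2004) 036618.

[16] W. Borrelli, E. Danesi, S. Dovetta, L. Tentarelli, Dirac solitons in one-dimensional nonlinear Schrödinger equations, arXiv:2512.24089.

[17] M. Ayala, C. García-Azpeitia, J.-P. Lessard, Computer-assisted proofs of gap solitons in Bose–Einstein condensates, arXiv:2503.04701.

[18] A. Glutsyuk, V. Kleptsyn, D. Filimonov, I. Schurov, On the adjacency quantization in the equation modelling the Josephson effect, arXiv:1301.7159.

[19] M. I. Freidlin, A. D. Wentzell, Random Perturbations of Dynamical Systems, Springer, 1984.

[20] J. N. Mather, Variational construction of connecting orbits, Ann. Inst. Fourier 43 (1993) 1349.

[21] X. Cabré, E. Fontich, R. de la Llave, The parameterization method for invariant manifolds I, II, Indiana Univ. Math. J. 52 (2003) 283, 329.

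[22] S. Ushiro, Sur les liaisons-cols des systèmes dynamiques analytiques, C. R. Acad. Sci. Paris 291 (1980) 447.

[23] K. Burns, H. Weiss, A geometric criterion for positive topological entropy, Comm. Math. Phys. 172 (1995) 95.

[24] L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, Methods of Qualitative Theory in Nonlinear Dynamics, Part I, World Scientific, 1998.
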